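\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nn}{\mathbb N}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\cout}{c_{\mathrm{out}}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}

\title{\Large One irreversible reaction can produce every stability diagram\\ of stochastic chemical kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

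\begin{document}
\maketitle

\begin{abstract}
We determine all the ways in which the stability of a stochastic mass action system can depend on its volume and rate constants. A partition of parameter space into a positive recurrent part $\sP$, a null recurrent part $\sN$, a transient part $\sT$ and an explosive part $\sE$ occurs if and only if $\sP\cup\sE$ and $\sT\cup\sE$ are countable unions of closed sets. All such partitions are realized by a single network, which has three species, is strongly endotactic, and has only one irreversible reaction. Its fluid limit is the same globally stable, detailed balanced equation in every case. In particular, with fixed rate constants, the process can run through any prescribed sequence of the four behaviors as the volume grows. We also characterize the partitions realized by bimolecular networks: they are exactly those above for which $\sE$ is empty.
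\end{abstract}

\section{Introduction}

A chemical reaction network (\textsc{crn}) with mass action kinetics defines two dynamical systems: an ordinary differential equation for the concentrations, and a Markov jump process for the molecule counts in a reactor of finite volume. On bounded time intervals the equation is the large volume limit of the process \cite{EK}. This limit says little about large times. Agazzi and Mattingly \cite{AM} gave three networks whose equations are stable and nearly the same, while their processes are respectively positive recurrent, null recurrent and transient. Related examples were found independently in \cite{ACKN}. These examples raise a basic question. Once the equation is known to be stable, what can still happen to the process, and how can this depend on the volume and on the rate constants? In this paper we give the complete list of possibilities.

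Most earlier work gives sufficient conditions for stability. Complex balanced systems have product-form stationary laws \cite{ACK}. Anderson and Kim \cite{AK} conjectured that all weakly reversible networks are positive recurrent. This has recently been proved for two species in \cite{AACLM} and in general in \cite{CC,PDZ}. Beyond weak reversibility, Lyapunov function criteria are available for the bulk of planar networks \cite{AL} and for asymptotically linear ones \cite{CH}. Less is known about the shape of the set of stable parameters. In dimension one, stability is decided by the signs of a few explicit quantities \cite{WX}. Cappelletti, Howells and Xu \cite{CHX} constructed randomly switching networks with arbitrarily many transitions between stability and instability, as was done in \cite{LMR} for switched linear equations. We show that the set of stable parameters is subject only to a topological constraint, which comes from semicontinuity. This remains true at the distance of one reaction from the networks covered by \cite{CC,PDZ}.

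Our construction borrows several ideas. Counter machines and their reduction to two counters are due to Minsky \cite{Minsky}, and Gamarnik \cite{Gamarnik} used them to prove that stability of constrained random walks is undecidable. Their simulation by \textsc{crn}s with summable error, including the clock of Section~\ref{s:bimolecular}, goes back to Soloveichik, Cook, Winfree and Bruck \cite{SCWB}. Polynomial weights are used for a similar purpose in the probabilistic Petri nets of \cite{FHY}. That very irregular hypotheses on the bias of a coin can be tested with finitely many errors was discovered by Cover \cite{Cover}, and the role of $F_\sigma$ sets in this problem by Dembo and Peres \cite{DP}. Finally, we use reactions that change the noise but not the equation as in \cite{PZAE}, and dynamical equivalence as in \cite{ABCJ}.

\subsection{The model}

A \textsc{crn} with $d$ species is a finite set $\mathcal R$ of reactions $r=\{\cin^r\rightharpoonup\cout^r\}$, whose \emph{input} and \emph{output complexes} $\cin^r\neq\cout^r$ belong to $\Nn_0^d$. We write $c^r:=\cout^r-\cin^r$, and $\|\cdot\|$ denotes the $\ell^1$ norm. Given rate constants $\kappa_r>0$ and a volume $v>0$, the vector of molecule counts $X_t$ is the minimal Markov process with generator
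\begin{equation}\label{e:generator}
\LL f(x)=\sum_{r\in\mathcal R}\Lambda_r(x)\big(f(x+c^r)-f(x)\big),\qquad
\Lambda_r(x)=\kappa_r\,v^{1-\|\cin^r\|}\prod_{i=1}^d\binom{x_i}{(\cin^r)_i}(\cin^r)_i!\,.
\end{equation}
We denote by $\Lambda:=\sum_r\Lambda_r$ the total rate, by $Y_n$ the jump chain, by $J_n$ the jump times, and by $J_\infty:=\lim_n J_n$ the explosion time. The \emph{fluid limit} of $v^{-1}X_t$ as $v\to\infty$ is
\begin{equation}\label{e:ode}
\dot x=\sum_{r\in\mathcal R}\lambda_r(x)\,c^r,\qquad \lambda_r(x)=\kappa_r\prod_{i=1}^d x_i^{(\cin^r)_i}.
\end{equation}

A reaction is \emph{reversible} if its reverse also belongs to $\mathcal R$. A system of reversible reactions is \emph{detailed balanced} if, at some positive point, every reaction has the same rate $\lambda_r$ as its reverse. A network is \emph{bimolecular} if every complex contains at most two molecules. It is \emph{asiphonic} if every nonempty set of species has a member produced by a reaction whose input contains no species of that set. It is \emph{strongly endotactic} \cite{GMS} if the following holds for every $w\in\Rr^d$ not orthogonal to all the $c^r$: the reactions that maximize $\langle w,\cin^r\rangle$ satisfy $\langle w,c^r\rangle\le0$, with strict inequality for at least one of them. The examples of \cite{AM} have these last two properties.

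\subsection{Stability diagrams and main results}

Let $\Gamma\subseteq\Nn_0^d$ be a closed irreducible class of $X_t$. Such classes depend neither on $\kappa$ nor on $v$.

\begin{df}\label{d:diagram}
The process on $\Gamma$ has exactly one of four \emph{types}: positive recurrent, null recurrent, transient, or explosive. Here \emph{explosive} means that $\Pp_x(J_\infty<\infty)>0$, and we reserve the word \emph{transient} for processes that are neither recurrent nor explosive. If $(\kappa,v)$ depends continuously on a parameter in a metric space $\Theta$, the \emph{stability diagram} is the partition $(\sP,\sN,\sT,\sE)$ of $\Theta$ according to these four types.
\end{df}

Recall that a set is $F_\sigma$ if it is a countable union of closed sets. We call a partition $(\sP,\sN,\sT,\sE)$, whose cells may be empty, \emph{admissible} if $\sT\cup\sE$ and $\sP\cup\sE$ are $F_\sigma$.

\begin{pro}\label{p:necessary}
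Every stability diagram is admissible. If the network is bimolecular, then $\sE=\emptyset$.
\end{pro}

Our main result is the converse. Fix an integer $k\ge0$ and let $\Theta:=(0,\infty)\times(0,1)^k$. A point $(v,\theta)\in\Theta$ consists of the volume and of $k$ kinetic parameters.

\begin{thm}\label{t:main}
There exist a \textsc{crn} with three species and rate constants $\kappa(\alpha,\theta)$, affine in $(\alpha,\theta)\in(0,1)^{1+k}$, with the following properties.
\begin{enumerate}[(a)]
\item Exactly one reaction is not reversible. The network is asiphonic and strongly endotactic, and $X_t$ is irreducible on $\Nn_0^3$.
\item The fluid limit \eqref{e:ode} does not depend on $(\alpha,\theta)$. It coincides with the equation of a detailed balanced system, and all its positive solutions converge to $(1,1,1)$.
\item For every admissible partition of $\Theta$ there is an $\alpha\in(0,1)$ such that this partition is the stability diagram of the family with volume $v$ and rate constants $\kappa(\alpha,\theta)$.
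\end{enumerate}
\end{thm}

The number of irreversible reactions is optimal. If we delete the irreversible reaction or add its reverse, the process becomes positive recurrent for all $\kappa$ and $v$ by \cite{CC,PDZ}. Part (b) shows moreover that the results of \cite{ACK,CC,PDZ} do not extend to systems that merely share their equation with a detailed balanced one.

The network of Theorem~\ref{t:main} has reactions of high order. Our second result shows that bimolecular networks, with more species, produce the same diagrams except for explosion.

\begin{thm}\label{t:bimolecular}
There exist a bimolecular \textsc{crn}, a closed irreducible class $\Gamma$, and affine rate constants $\kappa(\alpha,\theta)$ for which the conclusion of Theorem~\ref{t:main}(c) holds on $\Gamma$ for every admissible partition with $\sE=\emptyset$.
\end{thm}

For example, a system can be positive recurrent at all rational volumes and null recurrent at all irrational ones. No system is positive recurrent at the rational volumes and transient at the irrational ones, because the irrationals are not $F_\sigma$. One might hope that such behavior disappears at large volume, or for generic rate constants. It does not.

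\begin{cor}\label{c:main}
\begin{enumerate}[(a)]
\item Consider the network of Theorem~\ref{t:main} with $k=0$. For every sequence of types there is an $\alpha$ such that, for all $n\geq 1$, the process at volume $n$ has the $n$-th type of the sequence.
\item There is a three-species network satisfying Theorem~\ref{t:main}(a) such that, at any volume, each of the four types occurs on a subset of positive Lebesgue measure of every nonempty open set of rate constants.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem~\ref{t:main} also limits what Lyapunov functions can achieve. Take $k=1$, let $\sP$ be the product of $(0,\infty)$ with a Cantor set, and let $\sN$ be its complement. Since $\LL$ is affine in $\theta$, a function $V\ge0$ that satisfies $\LL V\le-1$ outside a finite set for two values of $\theta$ does so for all values in between. Hence, at a given volume, each of the uncountably many stable parameters needs its own Lyapunov function. We make no attempt to keep the networks small, and we do not know whether two species suffice in Theorem~\ref{t:main}.
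\end{rem}

The proof has three steps. First, we view competing reactions as coins whose biases encode the parameters, and we design a machine that tests these biases in successive rounds. One test decides whether to send the process back to a compact set, and another decides whether to let it wait. Second, we place this machine in a boundary layer where one species is scarce and records the state of the machine. The remaining reactions make the fluid limit stable, and act on the layer as errors. Third, we show that the errors do not change the type. An error can send the machine to a meaningless configuration, so we build the machine in such a way that no run, from any configuration, visits the same point twice. The probability of ever making an error is then bounded by a convergent sum over the lattice, whatever the length of the computation.

Section~\ref{s:diagrams} contains the proof of Proposition~\ref{p:necessary} and two lemmas on $F_\sigma$ sets. We construct the machine in Section~\ref{s:machine} and the network in Section~\ref{s:network}. The type of the process is determined in Section~\ref{s:asymptotics}, where the proofs of the main results are completed.

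\section{Stability diagrams of CRNs}\label{s:diagrams}

\subsection{The topological constraint}

\begin{proof}[Proof of Proposition~\ref{p:necessary}]
An absorbing state counts as positive recurrent, so we may assume that $\Gamma$ has more than one point. Fix $o\in\Gamma$ and let $\sigma_o:=\inf\{n\ge1:Y_n=o\}$. There are finitely many paths of length $n$ from $o$. Hence $\Pp_o(\sigma_o\le n)$, $\Ee_o[J_{n\wedge\sigma_o}]$ and $\Ee_o[e^{-J_n}]$ are continuous on $\Theta$. They are monotone in $n$, with limits
\[
\varphi_1:=\Pp_o(\sigma_o<\infty),\qquad \varphi_2:=\Ee_o[J_{\sigma_o}],\qquad \varphi_3:=\Ee_o[e^{-J_\infty}].
\]
Thus $\varphi_1$ and $\varphi_2$ are lower semicontinuous and $\varphi_3$ is upper semicontinuous. It follows that $\sT\cup\sE=\{\varphi_1<1\}$, $\sE=\{\varphi_3>0\}$ and $\{\varphi_2<\infty\}$ are $F_\sigma$. The function $\varphi_2$ is finite on $\sP$ and infinite on $\sN\cup\sT$, so $\sP\cup\sE=\{\varphi_2<\infty\}\cup\sE$ is $F_\sigma$ as well.

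In a bimolecular network, a reaction that increases $\|x\|$ has at most one input molecule. Therefore $\|X_t\|$ is dominated by a pure birth process with bounded jumps and affine rate, and there is no explosion.
\end{proof}

\subsection{Effective descriptions}

A network is a finite object, so we first consider sets with a finite description. A \emph{rational ball} is an open ball of the maximum norm with rational center and radius.

\begin{df}
A set $F\subseteq(0,1)^q$ is \emph{effectively $F_\sigma$} if $F=(0,1)^q\setminus\bigcap_{j\ge0}U_j$, where each $U_j$ is a union of rational balls and a Turing machine lists the corresponding pairs $(j,\text{ball})$.
\end{df}

One additional real parameter reduces the general case to the effective one. This is the classical construction of a universal set \cite{Kechris}.

\begin{lem}\label{l:universal}
For every $q\geq 1$ there are effectively $F_\sigma$ sets $F_1^*,F_2^*\subseteq(0,1)^{1+q}$ with the following property. For any two $F_\sigma$ sets $F_1,F_2\subseteq(0,1)^q$ there is an $\alpha\in(0,1)$ such that $F_b=\{p:(\alpha,p)\in F_b^*\}$ for $b=1,2$.
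\end{lem}

\begin{proof}
Let $O_0,O_1,\dots$ be a computable list of the rational balls of $\Rr^q$, and let $\iota\colon\Nn_0^2\to\Nn_0$ be a computable bijection. Let $W_n$ be the interior of the set of $\alpha\in(0,1)$ whose $n$-th binary digit is $1$. This is a finite union of open dyadic intervals. Define $F_b^*$ through the open sets
\[
U_j^b:=\bigcup_{i\geq 0} W_{3\iota(i,j)+b}\times O_i .
\]
It is effectively $F_\sigma$, since we can list all the rational balls contained in one of these products.

Now write $F_b=(0,1)^q\setminus\bigcap_jV_j^b$ with $V_j^b$ open. Let the digit of $\alpha$ in position $3\iota(i,j)+b$ be $1$ exactly when $O_i\subseteq V_j^b$, and let the digits in positions $3,6,9,\dots$ alternate. Then $\alpha$ is not dyadic, and the section of $U_j^b$ at $\alpha$ is $V_j^b$.
\end{proof}

Next we turn membership in an effective set into a sequence of questions that tolerate small errors in $p$. A \emph{test sequence} is a sequence of functions $w_n\colon[0,1]^q\to\Rr$, $n\ge1$, with two properties. Each $w_n$ is $n^2$-Lipschitz for the maximum norm. For rational $p$, the value $w_n(p)$ is rational and can be computed in time polynomial in $n$ and in the bit length of $p$. We say that $w_n$ \emph{votes} $b\in\{0,1\}$ at $p$ if $w_n(p)$ is at distance at most $1/4$ from an integer of parity $b$.

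\begin{lem}\label{l:votes}
For any effectively $F_\sigma$ sets $G_0,G_1\subseteq(0,1)^q$ there is a test sequence such that
\begin{enumerate}[(a)]
\item if $p\in G_b\setminus G_{1-b}$, then $w_n$ votes $b$ at $p$ for all large $n$;
\item if $p\in(0,1)^q\setminus(G_0\cup G_1)$, then each of the two votes occurs at $p$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Interleave the two descriptions, so that $G_b=(0,1)^q\setminus\bigcap_jU_{2j+b}$. Let
\[
u_{j,n}(p):=\min\Big\{1,\;n\max_{(y,\eta)}\big(\eta-\|p-y\|_\infty\big)_+\Big\}.
\]
The maximum is over the centers $y$ and radii $\eta$ of the balls of $U_j$ listed during the first $n$ steps of the Turing machine, and it is $0$ if there are none. Then $u_{j,n}$ is $n$-Lipschitz and nondecreasing in $n$. It vanishes at $p$ if $p\notin U_j$, and otherwise it equals $1$ at $p$ for large $n$. Set
\[
\bar w_n:=\sum_{j=0}^{n-1}\min_{i\le j}u_{i,n},\qquad w_0:=0,\qquad w_n:=\min\{\bar w_n,\;w_{n-1}+\tfrac12\}.
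\]
These functions are $n^2$-Lipschitz. The balls involved are described by at most $n$ symbols in total, so the evaluation takes polynomial time. Since $\bar w_n$ is nondecreasing in $n$, we have $0\le w_n-w_{n-1}\le1/2$.

In case (a), let $j_*$ be the least $j$ with $p\notin U_j$. It has parity $b$. For large $n$ we have $\bar w_n(p)=j_*$, and therefore also $w_n(p)=j_*$ for large $n$. In case (b), $\bar w_n(p)\to\infty$, and hence $w_n(p)\to\infty$. Its increments are at most $1/2$, so it comes within $1/4$ of every positive integer.
\end{proof}

\section{Testing the parameters}\label{s:machine}

In this section $p\in(0,1)^q$ is the vector of biases of $q$ coins, and all tosses are independent. A \emph{run} of a machine is any sequence of configurations allowed by its instructions, with any initial configuration and any outcomes of the tosses.

\subsection{A routine that always terminates}

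\begin{df}
A \emph{routine} has registers $R_0,\dots,R_s$ with values in $\Nn_0$ and finitely many labels, including an entry and some exits. Each label other than an exit carries one of the following instructions.
\begin{itemize}
\item \emph{Move.} If $R_i>0$, move one unit from $R_i$ to another register $R_{i'}$ and go to label $\ell'$. Otherwise go to $\ell''$.
\item \emph{Toss.} Toss coin $i$, and go to $\ell'$ on heads (probability $p_i$) and to $\ell''$ on tails.
\end{itemize}
Both preserve the \emph{total} $N:=R_0+\dots+R_s$. The routine is \emph{terminating} if it has no infinite run.
\end{df}

\begin{lem}\label{l:routine}
For every test sequence there exist integers $N_1<N_2<\cdots$ with
\begin{equation}\label{e:blocks}
\lim_{n\to\infty}\gamma^{N_n}N_{n+1}=\infty\qquad\text{for every }\gamma>0,
\end{equation}
and a terminating routine with exits indexed by $\{0,1\}^2$, such that the following holds. Each coin is tossed by exactly one instruction. When the routine is started at its entry, the law of the exit depends only on $p$ and $N$. If $n$ is large and $N\in I_n:=[N_n,N_{n+1})$, then the first bit of the exit is the parity of $n$. If in addition $w_n$ votes $b$ at $p$, then the second bit is $b$ with probability at least $1-N^{-2}$.
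\end{lem}

\begin{proof}
We begin with an ordinary counter program $\Pi$, which can add one to a counter, subtract one or branch on zero, and toss coins. Let $t_1:=1$ and $t_{n+1}:=4^{t_n}$. On input $N'\ge2$, the program computes $z:=\lfloor\log_2N'\rfloor$ and the index $n$ with $t_n\le z<t_{n+1}$. It tosses each coin $z^2$ times, using one loop per coin, and forms the vector $\hat p$ of frequencies of heads. It returns the parity of $n$ and the parity of $\lfloor w_n(\hat p)+1/2\rfloor$. On input $N'<2$ it returns $(0,0)$.

Repeated halving gives $z$ in $O(N')$ steps, and the tosses take a number of steps polynomial in $z$. The remaining computations take time $(\log z)^{O(1)}$ on a Turing machine. A counter program simulates $t$ Turing steps in $2^{O(t)}$ steps by storing the two halves of the tape as integers \cite{Minsky}, so these computations cost $o(2^z)$ steps. Hence there is an integer $c_0$ such that $\Pi$ halts within $c_0N'$ steps for all $N'\ge1$ and all outcomes of the tosses.

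Let $c_1:=2c_0+1$. The registers of the routine are $R_0$, a fuel register, a reserve, and the counters of $\Pi$. It has three consecutive phases.
\begin{enumerate}[(1)]
\item Empty all the other registers into $R_0$, one after the other.
\item Until $R_0$ is empty, deal out its units cyclically: $c_0$ to the fuel, then $c_0$ to the reserve, then one to the input of $\Pi$.
\item Run $\Pi$, taking added units from the reserve and returning subtracted units to it. Before each instruction of $\Pi$, move one unit from the fuel to $R_0$. If the fuel or the reserve is found empty, take the exit $(0,0)$.
\end{enumerate}
Every loop in phases (1) and (2) decreases the register being emptied, and every instruction of $\Pi$ in phase (3) consumes fuel. So there is no infinite run, whatever the initial label and register contents. When started at the entry, the routine executes $\Pi$ on the input $N'=\lfloor N/c_1\rfloor$, with at least $c_0N'$ units of fuel and of reserve. It therefore returns the output of $\Pi$.

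Put $N_n:=c_12^{t_n}$. The index computed by $\Pi$ is $n$ exactly when $N\in I_n$. Moreover $N_{n+1}=c_12^{(N_n/c_1)^2}$, which gives \eqref{e:blocks}. If $w_n$ votes $b$ at $p$ and $\|\hat p-p\|_\infty<1/(4n^2)$, then the second bit is $b$. By Hoeffding's inequality the latter condition fails with probability at most $2q\exp(-z^2/(8n^4))$. Since $z=\log_2N+O(1)$ and $n=O(\log z)$, this is at most $N^{-2}$ for large $N$.
\end{proof}

\subsection{Resets and pauses}\label{s:rounds}

Fix effectively $F_\sigma$ sets $F_1,F_2\subseteq(0,1)^q$. They will correspond to $\sT\cup\sE$ and $\sP\cup\sE$ respectively. For $i=1,2$, let $w^{(i)}$ be the sequence given by Lemma~\ref{l:votes} for $G_0=F_i$ and $G_1=\emptyset$. We apply Lemma~\ref{l:routine} to the test sequence defined by $w_{2n}:=w_n^{(1)}$ and $w_{2n-1}:=w_n^{(2)}$.

A \emph{round} consists of running this routine from its entry and then acting on the exit. At the exit $(0,1)$ we toss an additional coin, of arbitrary bias $\beta\in(0,1)$, and on heads the round ends in a \emph{reset}. In all other cases we add one unit to $R_0$ and begin a new round. If the exit was $(1,1)$, we make a \emph{pause} just before the new round. Let $f_N$ and $g_N$ be the probabilities that a round with total $N$ ends in a reset and in a pause, respectively.

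\begin{lem}\label{l:rounds}
We have $f_N\le\beta$, and $\sum_Nf_N<\infty$ if and only if $p\in F_1$. If $p\in F_2$, then $\sum_Ng_N<\infty$. If $p\notin F_2$, then for every $N_*$,
\begin{equation}\label{e:diverges}
\sum_{N\ge N_*}g_N\prod_{N_*\le N'<N}(1-f_{N'})=\infty .
\end{equation}
\end{lem}

\begin{proof}
The bound $f_N\le\beta$ is clear. For large $n$, resets occur in $I_n$ only if $n$ is even, and pauses only if $n$ is odd. If $p\in F_1$, all large even $n$ vote $0$, so $f_N\le N^{-2}$ for large $N$. Otherwise infinitely many even $n$ vote $1$, and $f_N\ge\beta/2$ infinitely often. In the same way, $g_N\le N^{-2}$ for large $N$ if $p\in F_2$.

If $p\notin F_2$, there are infinitely many odd $n$ such that $f_N=0$ and $g_N\ge1/2$ throughout $I_n$. When $N_n\ge N_*$, such a block contributes at least $\frac12(N_{n+1}-N_n)(1-\beta)^{N_n}$ to \eqref{e:diverges}. This tends to infinity by \eqref{e:blocks}.
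\end{proof}

\subsection{Reduction to two counters}

A \emph{two-counter machine} has counters $A,B$ and configurations $(a,b,j)$, where $a,b\in\Nn_0$ are the values of the counters and $j$ is one of finitely many \emph{control states}. Each control state carries one instruction: a jump to another control state, the addition of one unit to a counter, a toss, or a subtraction. A subtraction from $O\in\{A,B\}$ removes one unit and goes to a state $j'$ if $O$ is positive, and goes to a state $j''$ otherwise.

Let $\pi_0<\dots<\pi_s$ be the first $s+1$ primes. An integer $a\ge1$ \emph{encodes} the register values given by the exponents of these primes in $a$. Other prime factors are ignored. A \emph{start of height $N$} is a configuration $(a,0,1)$ in which $a\ge1$ encodes registers with total $N$.

\begin{lem}\label{l:machine}
There is a two-counter machine in which each coin is tossed at exactly one control state, the control states $0$ and $1$ carry jumps, the former to $1$, and the following holds.
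\begin{enumerate}[(a)]
\item From a start of height $N$ the machine performs one round. A reset leads to $a+b=0$ without visiting the state $0$. Any other round leads to a start of height $N+1$, and visits the state $0$ once if it ends in a pause and never otherwise. Up to the end of the round or the beginning of the reset, coins are tossed only when $b=0$, and $a+b\ge2^N/\pi_s-1$.
\item Every run reaches either a start or a configuration with $a+b=0$, after at most two visits to the state $0$.
\item There is no cycle of configurations with $a+b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Minsky's encoding. A move from $R_i$ to $R_{i'}$ is replaced by a block of two loops. The first transfers $A$ to $B$ one unit at a time, counting modulo $\pi_i$ in the control state, until $A$ is found empty. The second transfers $B$ back until $B$ is found empty. If the residue was zero, it adds $\pi_{i'}$ units to $A$ for every $\pi_i$ units removed from $B$, and then leads to $\ell'$. Otherwise it transfers one for one and leads to $\ell''$. The addition of a unit to $R_0$ is replaced by a block of the same kind, which multiplies by $\pi_0$. This block leads to the state $0$ in the case of a pause, and to the state $1$ otherwise. The state $1$ jumps to the entry of the routine. A reset is a pair of states that alternately empty $A$ and $B$, forever. During a block that begins at $(a_0,0)$ we have $a+b\ge a_0/\pi_s-1$, and in a round with total $N$ we have $a_0\ge2^N$. This proves (a).

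Wherever a block is entered, and whatever the counters contain, it is left after finitely many steps with $b=0$. If $a\ge1$ at that moment, the machine follows from then on the instructions of the round from some register configuration. The routine is terminating, so this leads to a reset or to a start. A run cannot consist of tosses and jumps forever, again because the routine is terminating. The state $0$ can be visited only as the initial state or immediately before the start. This proves (b).

By (b), a cycle with $a+b>0$ would contain a start, and it could not contain a reset. This is impossible, because the heights of successive starts increase by (a).
\end{proof}

\section{Assembling the network}\label{s:network}

The species are $A$, $B$ and $C$, with counts $x_1,x_2,x_3$. For $S\in\{A,B\}$ we write $x_S$ for its count and $\bar S$ for the other of the two species. The \emph{degree} of a complex is its number of molecules of $A$ and $B$. The count of $C$ will be the control state. A reaction that needs $j$ molecules of $C$ is also enabled when there are more, so we give the instructions of higher control states inputs of higher degree.

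\subsection{The reactions}\label{s:reactions}

We allow at most one of the $q$ coins to be designated as the \emph{volume coin}. All other coins, including the one with bias $\beta$, are \emph{ordinary}. We call the control states of Lemma~\ref{l:machine} \emph{principal}, and we add the following \emph{auxiliary} ones.
\begin{itemize}
\item A toss at the state $j$ receives three \emph{relays} with consecutive numbers $i-1,i,i+1$. The states $i\pm1$ jump to the destination for heads, and $i$ jumps to the destination for tails. For the volume coin we also add a state numbered $j-1$, which jumps to $i-1$.
\item A subtraction from $O$ with destinations $j',j''$ receives one relay $i$, which jumps to $j'$, and two \emph{repair states}. Each repair state adds $h_i$ units to $\bar O$, with $h_i$ defined below. The first leads to the second, and the second leads to $j''$.
\end{itemize}
Number all control states $0,\dots,L-1$ in a way compatible with these conventions, keeping the numbers $0$ and $1$. Note that $L\ge4$. Set
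\begin{equation}\label{e:constants}
\delta_j:=10j,\qquad h_i:=20L+2i,\qquad D:=44L,\qquad M:=2L+4,\qquad K:=2MD,
\end{equation}
with one exception: if the volume coin is tossed at $j$, we put $\delta_{j-1}:=\delta_j$. For $0\le i<L$ and $S\in\{A,B\}$, let $\psi(i,S)\geq 2$ be a control state whose instruction adds to $S$. If $i$ is the relay of a subtraction from $\bar S$, we take the first repair state of that subtraction. Otherwise the choice is arbitrary.

We now list the reactions. Every reaction containing the symbol $S$ is included for both $S=A$ and $S=B$. A control state $j\ge1$ that adds $h$ units to $O$ and goes to $j'$ contributes
\begin{equation}\label{r:add}
jC+\delta_jS\;\rightleftharpoons\;(L+j')C+\delta_jS+hO .
\end{equation}
The case $h=0$ is the \emph{jump from $j$ to $j'$}. A subtraction from $O$ at $j$, with relay $i$, contributes the jump from $j$ to $i$ and
\begin{equation}\label{r:sub}
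jC+(\delta_j+4)S+O\;\rightleftharpoons\;(L+i)C+(\delta_j+4)S .
\end{equation}
The toss of an ordinary coin at $j$ contributes the jumps from $j$ to its three relays. The toss of the volume coin contributes only the jump from $j$ to $i+1$. The remaining reactions are
\begin{align}
LC+DA+DB\;&\rightharpoonup\;DA+DB, \label{r:irreversible}\\
(L+i)C+2h_iS\;&\rightleftharpoons\;\psi(i,S)\,C+\bar S\qquad(0\le i<L), \label{r:zero}\\
\emptyset\;\rightleftharpoons\;C\;&\rightleftharpoons\;C+S, \label{r:mix}\\
y\;&\rightleftharpoons\;y'\qquad(y,y'\in\VV,\ y\ne y'), \label{r:bulk}
\end{align}
where $\VV:=\{C,\;MC,\;MC+KA,\;MC+KB\}$.

The counters will be stored with an offset $D$. An instruction raises $x_3$ from $j$ to $L+j'$, and the irreversible reaction \eqref{r:irreversible} lowers it to $j'$. This reaction also performs the test for zero: it is blocked when a subtraction has taken a count below $D$. In that case \eqref{r:zero} fires and restores the missing molecule, and the repair states give back the $2h_i$ molecules it has consumed.

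For any $\kappa$ and $v$, we define the bias of an ordinary coin and of the volume coin, respectively, as
\begin{equation}\label{e:bias}
\frac{\kappa_-+\kappa_+}{\kappa_-+\kappa_0+\kappa_+}\qquad\text{and}\qquad\frac{\kappa_+}{\kappa_++v\kappa_0'}\,.
\end{equation}
Here $\kappa_-,\kappa_0,\kappa_+$ are the forward constants of the jumps from $j$ to $i-1,i,i+1$, and $\kappa_0'$ is that of the jump from $j-1$ to $i-1$, all with $S=A$. This defines $\beta$ and a vector $p(\kappa,v)\in(0,1)^q$. The following statement is proved in Section~\ref{s:type}.

\begin{pro}\label{p:type}
For all rate constants $\kappa$ and all volumes $v$, the type of $X_t$ is determined by $p=p(\kappa,v)$ as follows:
\[
\begin{array}{c|cc}
 & p\in F_2 & p\notin F_2\\ \hline
p\notin F_1 & \text{positive recurrent} & \text{null recurrent}\\
p\in F_1 & \text{explosive} & \text{transient}
\end{array}
\]
\end{pro}

\subsection{The fluid limit}

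\begin{lem}\label{l:fluid}
The network satisfies Theorem~\ref{t:main}(a). Moreover, any biases of the ordinary coins can be realized by rate constants that depend affinely on them, in such a way that the volume coin has bias $1/(1+v)$ and \eqref{e:ode} does not depend on the biases. This equation is that of a detailed balanced system, and its positive solutions converge to $(1,1,1)$.
\end{lem}

\begin{proof}
Only \eqref{r:irreversible} is not reversible. The reactions \eqref{r:mix} make the network asiphonic and the process irreducible on $\Nn_0^3$.

All inputs lie in the simplex
\[
\Delta:=\{y\in\Rr^3_{\geq 0}:\ y_3\le M,\ y_1+y_2\le2Dy_3\},
\]
and its vertices $\emptyset$, $MC$, $MC+KA$, $MC+KB$ are inputs. Indeed, every other input has degree at most $2D$ and satisfies $1\le y_3<M$. The input $y_*=(D,D,L)$ of \eqref{r:irreversible} can be written as $y_*=\sum_{y\in\VV}\omega_yy$, with weights
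\[
\omega_C=\frac{M-L}{M-1},\qquad \omega_{MC}=\frac{L-1}{M-1}-\frac1M,\qquad \omega_{MC+KA}=\omega_{MC+KB}=\frac1{2M}.
\]
These are positive and sum to one. Thus $y_*$ is interior to the convex hull of $\VV$, and hence to $\Delta$.

Let $w\ne0$, and let $\Phi$ be the face of $\Delta$ on which $\langle w,\cdot\rangle$ is maximal. It does not contain $y_*$. So a reaction with input in $\Phi$ is reversible, has its output in $\Delta$, and satisfies $\langle w,c^r\rangle\le0$. The face $\Phi$ contains one vertex of $\Delta$ and misses another. They are joined by a directed path of two reactions through the complex $C$, and one of these reactions leaves $\Phi$. Hence the network is strongly endotactic.

Since $y_*$ is interior to the convex hull of $\VV$, there are numbers $\mu_y>0$ with
\begin{equation}\label{e:mu}
(0,0,-L)=\sum_{y\in\VV}\mu_y(y-y_*).
\end{equation}
Give the reaction $y\rightharpoonup y'$ in \eqref{r:bulk} the constant $1+\mu_y\omega_{y'}$. For an ordinary coin with desired bias $\vartheta$, set $\kappa_\pm=3\vartheta/2$ and $\kappa_0=3(1-\vartheta)$. Set all other constants equal to $1$. By \eqref{e:bias} the biases are as required.

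The three jumps of an ordinary coin with $S=A$ have the same input, and their outputs are in arithmetic progression. Their contribution to \eqref{e:ode} is therefore the same as with constants $1,1,1$. Next, for $y\in\VV$ we have
\[
\sum_{y'\in\VV}\mu_y\omega_{y'}(y'-y)=\mu_y(y_*-y).
\]
Together with \eqref{e:mu}, this shows that \eqref{e:ode} is unchanged if we set the constants of all reversible reactions to $1$ and replace \eqref{r:irreversible} by the pairs $y_*\rightleftharpoons y$, $y\in\VV$, with constant $\mu_y$ in both directions. The resulting system is detailed balanced at $(1,1,1)$, and its reaction vectors span $\Rr^3$. By \cite{HJ}, the function $\sum_ix_i(\log x_i-1)$ has negative derivative along the flow at every positive point other than $(1,1,1)$. By \cite{GMS}, every positive solution of a strongly endotactic mass action system stays in a compact subset of the open orthant. Convergence follows from LaSalle's principle.
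\end{proof}

\subsection{Dominant reactions}

From now on $\kappa$ and $v$ are arbitrary but fixed, and implicit constants may depend on them. We say that $S\in\{A,B\}$ is \emph{abundant} at $x$ if $x_S>D$. We divide the state space into four regions and specify in each of them the \emph{dominant} reactions at a state $x$ of large norm.

\paragraph{Waiting region: $\TT_0=\{x_3=0\}$.} The dominant reaction is $\emptyset\rightharpoonup C$. No other reaction is enabled, so the total rate is a constant $\Lambda_0$.

\paragraph{Control region: $\TT_1=\{1\le x_3<L\}$.} Let $j=x_3$. The dominant reactions are the forward reactions contributed by $j$ for which $S$ is abundant, with two adjustments. For a subtraction from $O$, we keep only \eqref{r:sub} if $x_O>0$ and only the jump if $x_O=0$. For the toss of the volume coin, we also include the forward jump from $j-1$, again with $S$ abundant.

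\paragraph{Return region: $\TT_2=\{L\le x_3<M\}$.} If $\min(x_1,x_2)\ge D$, the dominant reaction is \eqref{r:irreversible}. Otherwise it is the forward reaction \eqref{r:zero} with $i=\min(x_3-L,L-1)$ and $S$ abundant.

\paragraph{Bulk: $\TT_3=\{x_3\ge M\}$.} The dominant reactions are those in \eqref{r:bulk} whose input contains $MC$.

\medskip
Let $\varepsilon(x)$ be the probability that the next reaction from $x$ is not dominant. We call this event an \emph{error}.

\begin{lem}\label{l:errors}
As $\|x\|\to\infty$ we have $\varepsilon(x)=O(\|x\|^{-4})$, and $\Lambda(x)^{-1}=O(\|x\|^{-4})$ outside $\TT_0$.
\end{lem}

\begin{proof}
On $\TT_0$ we have $\varepsilon=0$. On $\TT_1\cup\TT_2$ the count $x_3$ is bounded. So a reaction with input of degree $\delta$ has rate $O(\|x\|^\delta)$, and the larger of $x_1,x_2$ is at least $\|x\|/3$ and belongs to an abundant species.

Let $x_3=j\in[1,L)$. Put $\delta=\delta_j+4$ if \eqref{r:sub} is dominant, and $\delta=\delta_j$ otherwise. The dominant reactions have total rate at least a constant times $\|x\|^\delta$. Their versions with non-abundant $S$ have rate $O(\|x\|)$. The reverses of \eqref{r:add} and \eqref{r:sub}, and the forward reactions \eqref{r:irreversible} and \eqref{r:zero}, are disabled. Every other enabled reaction that is not dominant is of one of three kinds:
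\begin{itemize}
\item the jump that accompanies a dominant reaction \eqref{r:sub}, with input of degree $\delta-4$;
\item a forward reaction of a control state $j'<j$ with $\delta_{j'}\le\delta_j-10$, with input of degree at most $\delta_j-5$;
\item a reverse of \eqref{r:zero}, or a reaction in \eqref{r:mix} or \eqref{r:bulk}, with input of degree at most $1$.
\end{itemize}
Since $\delta\ge10$, both claims follow on $\TT_1$.

On $\TT_2$, the enabled reactions other than \eqref{r:irreversible} and the forward reactions \eqref{r:zero} have inputs of degree at most $32L$. The degrees $2h_i=40L+4i$ of the latter increase in steps of $4$ and are at most $D-4$. If $\min(x_1,x_2)\ge D$, the rate of \eqref{r:irreversible} is at least a constant times $\|x\|^D$. Otherwise \eqref{r:irreversible} is disabled and the dominant rate is at least a constant times $\|x\|^{2h_i}$. The version of the dominant reaction with $S$ and $\bar S$ exchanged then has bounded rate, and those with larger index $i$ are disabled. Both claims follow on $\TT_2$.

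On $\TT_3$, the dominant rate is at least a constant times $x_3^M(1+x_1+x_2)^K$. All other inputs contain at most $M-4$ molecules of $C$ and have degree at most $K-4$. We conclude using $x_3(1+x_1+x_2)\ge\|x\|$.
\end{proof}

\subsection{The reduced chain}

Let $\KK:=\{x\in\Nn_0^3:\|x\|\le\rho\}$, with $\rho$ large. The \emph{reduced chain} $\hat Y_n$ chooses among the dominant reactions in proportion to their rates, and is stopped on entering $\KK$. We identify a configuration $(a,b,j)$ of the machine of Lemma~\ref{l:machine} with the state $(a+D,b+D,j)$, and call such states \emph{regular}. In particular the configurations with $a+b=0$ lie in $\KK$.

\begin{lem}\label{l:reduced}
For all large $\rho$ the following holds until the reduced chain is stopped.
\begin{enumerate}[(a)]
\item Successive regular states form a run of the machine, and tosses made when $b=0$ have the biases \eqref{e:bias}. Strictly between the configuration $(a,b,j)$ and the next one, the chain stays in $\TT_1\cup\TT_2$ and has norm at least $a+b$.
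\item The chain almost surely leaves $\TT_3$. From a state outside $\TT_3$ it never enters $\TT_3$, and it reaches a regular state in a bounded number of steps.
\item No state outside $\TT_3$ is visited twice. There is a constant $c_2\ge1$, independent of $\rho$ and of the initial state, that bounds the expected number of visits to any state outside $\KK$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The jump from $0$ to $1$ is performed by $\emptyset\rightharpoonup C$. When $\min(x_1,x_2)\ge D$, any other jump or addition is performed by \eqref{r:add} followed by \eqref{r:irreversible}.

Consider a subtraction from $O$, with relay $i$. As $x_O\ge D$, the reaction \eqref{r:sub} fires. If the counter was positive, we still have $x_O\ge D$, so \eqref{r:irreversible} leads to the relay and then to $j'$. If the counter was zero, we now have $x_O=D-1$. Then \eqref{r:zero} fires with $S=\bar O$. It restores $x_O=D$, removes $2h_i$ molecules of $\bar O$, and leads to the first repair state. The species $\bar O$ remains abundant, because the chain is outside $\KK$. The two repair states give back the $2h_i$ molecules and lead to $j''$.

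A toss leads to one of its relays. If $b=0$, only $A$ is abundant, so an ordinary coin has the bias \eqref{e:bias}. For the volume coin, the jump from $j-1$ to $i-1$, fired at $x_3=j$, leads to $x_3=L+i$ and thus to tails. By \eqref{e:generator}, the combinatorial factors of the two competing reactions agree, since $\delta_{j-1}=\delta_j$ and $\binom jj j!=\binom j{j-1}(j-1)!$. Their orders differ by one, so their rates are in the ratio $\kappa_+:v\kappa_0'$. The bound on the norm follows from $2h_i<D$.

(b) In $\TT_3$ no dominant reaction increases $x_3$. Each dominant input has a reaction with output $C$, so each step decreases $x_3$ with probability at least $1/c_2$, for a constant $c_2$ that depends only on $\kappa$. Hence the chain leaves $\TT_3$. From any state outside $\TT_3$, a dominant reaction leads to $x_3<2L$.

Suppose that $x_3<2L$ and, say, $x_1<D$. Within three steps, either $x_1\ge D$ or \eqref{r:zero} has fired with $S=B$. In the second case, by the choice of $\psi$, the chain alternates between an addition to $B$ and a reaction \eqref{r:zero} that raises $x_1$ by one, until $x_1=D$. Throughout these steps $x_1\le2D$, so $B$ is abundant. In a bounded number of steps we thus reach a state with $\min(x_1,x_2)\ge D$ and $x_3<2L$. If necessary, \eqref{r:irreversible} then brings $x_3$ below $L$. Auxiliary control states do not decrease the counters, and at most two of them are visited before a principal one.

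(c) By (a) and (b), a cycle outside $\TT_3\cup\KK$ would give a cycle of the machine with $a+b>0$. This is excluded by Lemma~\ref{l:machine}(c). From a state of $\TT_3$, the next step decreases $x_3$ with probability at least $1/c_2$, and the chain then never returns to that state.
\end{proof}

\section{Large time asymptotics}\label{s:asymptotics}

\subsection{The type of the process}\label{s:type}

Let $\sigma:=\inf\{n\ge0:Y_n\in\KK\}$. We use the following standard facts on irreducible processes with finitely many transitions from each state \cite{Norris}. The process is recurrent if and only if $\Pp_x(\sigma<\infty)=1$ for all $x$. A recurrent process is positive recurrent if and only if
\[
\Ee_x[J_\sigma]=\Ee_x\Big[\sum_{n<\sigma}\Lambda(Y_n)^{-1}\Big]
\]
is finite for all $x$. Finally, $J_\infty=\infty$ almost surely on the event $\sum_n\Lambda(Y_n)^{-1}=\infty$.

\begin{proof}[Proof of Proposition~\ref{p:type}]
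\emph{Step 1: there are few errors.} The function $\|x\|^{-4}$ is summable on $\Nn_0^3\setminus\{0\}$. By Lemma~\ref{l:errors} we can therefore choose $\rho$ so large that
\begin{equation}\label{e:rho}
c_2\sum_{x\notin\KK}\varepsilon(x)\le\frac12,\qquad \sum_{x\notin\KK\cup\TT_0}\Lambda(x)^{-1}<\infty .
\end{equation}
Up to time $\sigma$, the jump chain can be constructed as follows. Draw a whole path of the reduced chain and follow it. At each state $x\notin\KK$ of this path, independently with probability $\varepsilon(x)$, abandon it and fire a non-dominant reaction, chosen in proportion to its rate. Then draw a new path of the reduced chain from the resulting state, and continue in the same way.

By Lemma~\ref{l:reduced}(c) and \eqref{e:rho}, each path is abandoned with probability at most $1/2$, whatever its initial state. So the number of paths used has mean at most $2$, and almost surely there is a last one, which is followed entirely. Moreover, given a path that visits no state twice, the probability that it is followed entirely is at least $1-\sum_{x\notin\KK}\varepsilon(x)\ge1/2$.

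By Lemmas~\ref{l:reduced} and~\ref{l:machine}, a path of the reduced chain almost surely reaches $\KK$ or a start, after a bounded number of visits to $\TT_0$. From a start, it performs the rounds of Section~\ref{s:rounds} with increasing totals until it is stopped. Its subsequent visits to $\TT_0$ are the pauses, and a reset takes it to $\KK$. We fix a start $x_*$ of height $N_*$ with $2^{N_*}/\pi_s-1>\rho$. A path from $x_*$ visits no state twice, and does not meet $\KK$ before a reset.

\emph{Step 2: recurrence.} If $p\notin F_1$, then $\sum_Nf_N=\infty$ by Lemma~\ref{l:rounds}, so the reduced chain almost surely reaches $\KK$ from every state. This applies to each of the countably many paths drawn in Step~1, and in particular to the last one. Hence $\sigma<\infty$ almost surely, and the process is recurrent. If $p\in F_1$, then
\begin{equation}\label{e:escape}
\Pp_{x_*}(\sigma=\infty)\ge\frac12\prod_{N\ge N_*}(1-f_N)>0,
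\end{equation}
and the process is not recurrent.

\emph{Step 3: the case $p\in F_2$.} The expected number of visits of the reduced chain to $\TT_0\setminus\KK$ is at most a constant plus $\sum_Ng_N$. It is therefore bounded by some $c_3<\infty$, uniformly in the initial state. Summing over the paths used in Step~1 gives, for every $x$,
\[
\Ee_x[J_\sigma]\le2\Big(\frac{c_3}{\Lambda_0}+c_2\sum_{y\notin\KK\cup\TT_0}\Lambda(y)^{-1}\Big)<\infty .
\]
If $p\notin F_1$, the process is thus positive recurrent. If $p\in F_1$, then $J_\infty=J_\sigma<\infty$ almost surely on the event in \eqref{e:escape}, and the process is explosive.

\emph{Step 4: the case $p\notin F_2$.} Now $\sum_Ng_N=\infty$ by \eqref{e:diverges}. The law of the outcome of a round depends only on its total. By the second Borel--Cantelli lemma, the reduced chain almost surely either reaches $\KK$ or visits $\TT_0$ infinitely often. By Step~1 the same holds for $Y_n$, from every initial state. So $Y_n$ almost surely visits $\KK\cup\TT_0$ infinitely often. As $\Lambda$ is bounded on this set, there is no explosion. If $p\in F_1$, the process is therefore transient. Finally, counting only the pauses made when the first path is followed entirely, we obtain from \eqref{e:diverges} that
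\[
\Ee_{x_*}[J_\sigma]\ge\frac1{2\Lambda_0}\sum_{N\ge N_*}g_N\prod_{N_*\le N'<N}(1-f_{N'})=\infty .
\]
If $p\notin F_1$, the process is therefore null recurrent.
\end{proof}

\subsection{Three-species networks}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We make the choices in the following order. First we take the sets $F_1^*,F_2^*\subseteq(0,1)^{k+2}$ of Lemma~\ref{l:universal}, which depend only on $k$. They determine the machine of Section~\ref{s:machine}, with $q=k+2$. We designate the second coin as the volume coin. This determines $L$, the constants \eqref{e:constants}, and the network. Last, Lemma~\ref{l:fluid} gives affine rate constants $\kappa(\alpha,\theta)$ for which $\beta=1/2$ and
\[
p=\big(\alpha,\;(1+v)^{-1},\;\theta\big).
\]
The same lemma proves (a) and (b).

For (c), identify $\Theta$ with $(0,1)^{k+1}$ through the homeomorphism $(v,\theta)\mapsto((1+v)^{-1},\theta)$. Given an admissible partition, choose $\alpha$ such that the sections of $F_1^*$ and $F_2^*$ at $\alpha$ are $\sT\cup\sE$ and $\sP\cup\sE$. By Proposition~\ref{p:type}, the stability diagram is $(\sP,\sN,\sT,\sE)$.
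\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
For (a), assign the $n$-th type to the interval $(n-1,n]$. Any union of such intervals is $F_\sigma$, so the resulting partition is admissible.

For (b), list computably all pairs consisting of a nonempty open rational interval in $(0,1)$ and a type. We choose recursively disjoint Cantor sets $Z_n$ of positive measure, with $Z_n$ contained in the $n$-th interval. To do so, we search for a closed rational subinterval of positive length that misses some finite stage of the construction of each of $Z_1,\dots,Z_{n-1}$. The search ends because these sets are compact and nowhere dense. We let $Z_n$ be the affine copy of the Smith--Volterra--Cantor set in this subinterval.

Let $F_1$ be the union of the $Z_n$ whose type is transient or explosive, and $F_2$ the union of those whose type is positive recurrent or explosive. Both are effectively $F_\sigma$, and each of the four cases of Proposition~\ref{p:type} has positive measure in every interval. Build the network with $q=1$ and no volume coin. The bias $p$ in \eqref{e:bias} is a smooth function of $\kappa$ with $\partial p/\partial\kappa_0\ne0$, so the claim follows from Fubini's theorem.
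\end{proof}

\subsection{Bimolecular networks}\label{s:bimolecular}

Bimolecular reactions are too slow for the rounds to take a summable amount of time. We therefore use no pauses, and obtain positive recurrence by making resets frequent. Null recurrence comes from the very long blocks $I_n$ in which resets are rare.

\begin{proof}[Proof of Theorem~\ref{t:bimolecular}]
\emph{Step 1: the network.} Apply Lemma~\ref{l:votes} to $G_0=F_1^*$ and $G_1=F_2^*$ in $(0,1)^{k+2}$, and take the corresponding routine from Lemma~\ref{l:routine}. A round now runs the routine and, if the second bit of the exit is $1$, tosses a fair coin and resets on heads. In all other cases it adds one unit to $R_0$ and returns to the entry. A reset empties $R_0,\dots,R_s$ in turn and then returns to the entry. It uses instructions that act like moves, except that the unit is deleted.

The species are $R_0,\dots,R_s$, a catalyst $W$, one species $Q_\ell$ for each label $\ell$, and the species $Q_\ell^1,\dots,Q_\ell^m$ used below, where $m:=s+2$. We write $Q_\ell^0:=Q_\ell$. A move from $R_i$ to $R_{i'}$ at $\ell$ is implemented, following \cite{SCWB}, by
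\begin{align*}
Q_\ell^h+R_i&\rightharpoonup Q_{\ell'}+R_{i'} &&(0\le h\le m),\\
Q_\ell^h+R_e&\rightharpoonup Q_\ell^0+R_e &&(1\le h\le m,\ e\ne i),\\
Q_\ell^0&\rightharpoonup Q_\ell^1\rightharpoonup\cdots\rightharpoonup Q_\ell^m\rightharpoonup Q_{\ell''}.
\end{align*}
For a deletion we omit $R_{i'}$. The addition of a unit is $Q_\ell\rightharpoonup Q_{\mathrm{entry}}+R_0$. The second coin is tossed by $Q_\ell+W\rightharpoonup Q_{\ell'}+W$ and $Q_\ell\rightharpoonup Q_{\ell''}$. All these reactions have constant $1$. Any other coin, of bias $\vartheta\in\{\alpha,\theta_1,\dots,\theta_k,1/2\}$, is tossed by $Q_\ell\rightharpoonup Q_{\ell'}$ and $Q_\ell\rightharpoonup Q_{\ell''}$ with constants $\vartheta$ and $1-\vartheta$.

Let $o$ be the state $Q_{\mathrm{entry}}+W$, and let $\Gamma$ be the set of states reachable from $o$. Each of them contains one molecule of $W$ and exactly one molecule of the species $Q_\ell^h$. Hence the vector of biases is again $p=(\alpha,(1+v)^{-1},\theta)$.

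\emph{Step 2: errors and durations.} The only possible error is to reach $Q_{\ell''}$ although $R_i>0$. Let $N$ be the total of the registers, and divide the execution of a move into attempts that begin at $Q_\ell^0$. From $Q_\ell^h$ with $h\ge1$, the process advances along the chain of unimolecular reactions with probability $(1+N/v)^{-1}$. If $R_i>0$, each attempt performs the correct move at once with probability at least $1/(1+v)$. The probability of an error is thus at most $(1+v)(1+N/v)^{-m}$. Each attempt has mean duration at most $m+1$ and ends the instruction with probability at least $(1+N/v)^{-m}$. Hence every instruction has mean duration $O((N+1)^m)$.

A run of a terminating routine repeats no configuration, so it has $O((N+1)^s)$ steps. From any configuration of the routine, the probability of an error before the exit is therefore $O(N^{-2})$. For large $N$ it is at most $1/2$, and the expected number of instructions before the exit is $O((N+1)^s)$. For each of the remaining $N$ this expectation is finite, since there are finitely many states and an exit can be reached from all of them. A reset has at most $N+s+1$ instructions. So a round, including a possible reset, has mean duration $O((N+1)^{s+m+1})$. During a reset at most $s+1$ instructions begin at each value of the total. Since $m\ge2$, we can choose $\rho$ such that every reset reaches the finite set $\KK:=\{x\in\Gamma:N\le\rho\}$ with probability at least $1/2$.

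Given the past at the beginning of a round with total $N$, the probability of a reset is always at most $1/2$. For $N\in I_n$ it is
\begin{equation}\label{e:resets}
O(N^{-2})\ \text{ if $w_n$ votes $0$ at $p$},\qquad \tfrac12-O(N^{-2})\ \text{ if $w_n$ votes $1$ at $p$}.
\end{equation}
By Lemma~\ref{l:universal} there are parameters with $p\in F_2^*\setminus F_1^*$. For these, a reset is possible in every round with large total, and a reset without errors ends at $o$. Reachability does not depend on the parameters, so $\Gamma$ is a closed irreducible class.

\emph{Step 3: the type.} Given an admissible partition with $\sE=\emptyset$, choose $\alpha$ such that the sections of $F_1^*$ and $F_2^*$ are $\sT$ and $\sP$. There is no explosion, by Proposition~\ref{p:necessary}.

On $\sT$ all large $n$ vote $0$. By \eqref{e:resets}, with positive probability there is no reset, so the process is transient. Outside $\sT$ infinitely many $n$ vote $1$. Then a reset occurs almost surely from every state, so $\KK$ is reached almost surely and the process is recurrent.

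On $\sP$ all large $n$ vote $1$. After increasing $\rho$, every round that begins outside $\KK$ leads into $\KK$ with probability at least $1/8$. The total grows by at most one per round. The mean time to reach $\KK$ from a state with total $N$ is therefore at most a constant times
\[
\sum_{i\ge0}(7/8)^i(N+i+1)^{s+m+1}<\infty,
\]
and the process is positive recurrent.

On $\sN$ infinitely many $n$ vote $0$. Take a large such $n$, and begin a round with total $\rho+1$. By \eqref{e:resets}, there is no reset up to the end of $I_n$ with probability at least $2^{-N_n-1}$. Each addition of a unit takes an exponential time of mean one, independently of the jump chain. So the mean time to reach $\KK$ is at least $2^{-N_n-1}(N_{n+1}-\rho-1)$. This is unbounded by \eqref{e:blocks}, and the process is null recurrent.
\end{proof}

\end{document}
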